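\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lk}{lk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Cosmetic crossings and intersections of Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balm, Friedl, Kalfagianni and Powell showed that a genus one knot with a
cosmetic crossing is algebraically slice and that its double branched cover has
cyclic first homology. Their argument rests on Gabai's theorem on the Thurston
norm of Dehn fillings. We give an elementary proof, in which foliations and
sutured manifolds are replaced by cutting and pasting surfaces and counting Euler
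characteristics.
\end{abstract}

\maketitle

\section{Introduction}

Which crossing changes preserve the type of a knot? Let $K\subset S^3$ be an
oriented knot and let $D$ be a \emph{crossing disc}, that is, an embedded disc
whose interior meets $K$ transversely in two points of opposite sign. Surgery with
coefficient $\pm1$ on the \emph{crossing circle} $L=\partial D$ changes a crossing
of $K$ and produces a knot $K'$. The crossing is \emph{nugatory} if $L$ bounds an
embedded disc missing $K$. It is \emph{cosmetic} if it is not nugatory and yet $K'$
is isotopic to $K$. Conjecturally, cosmetic crossings do not exist
\cite[Problem 1.58]{kirby}.

The conjecture has been proved for the unknot by Scharlemann and Thompson
\cite{st}, for 2-bridge knots by Torisu \cite{torisu}, for fibered knots by
Kalfagianni \cite{kal}, and for knots whose double branched cover is an L-space by
Lee \cite{lee}. This paper concerns the following theorem of Balm, Friedl,
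Kalfagianni and Powell \cite[Theorem 1.1]{bfkp}. We write $\Delta_K$ for the
Alexander polynomial of $K$ and $Y_K$ for its double branched cover.

\begin{theorem}\label{main}
If an oriented genus one knot $K$ has a cosmetic crossing, then the following hold.
\begin{enumerate}
\item $K$ is algebraically slice, and $\Delta_K(t)\doteq f(t)f(t^{-1})$ for a
linear polynomial $f\in\ZZ[t]$.
\item $H_1(Y_K;\ZZ)$ is finite and cyclic.
\end{enumerate}
\end{theorem}

The difficulty lies in the following geometric statement.

\begin{theorem}\label{disjoint}
If $K$ and $K'$ both have genus one, then $K$ has a genus one Seifert surface
disjoint from $L$.
\end{theorem}

In \cite{bfkp}, as in \cite{st}, such a surface is obtained from Gabai's theorem
\cite[Corollary 2.4]{gabai}, which holds in every genus and is proved with sutured
manifold hierarchies and taut foliations. Ito's sharpening of Theorem \ref{main} to
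$\Delta_K\doteq1$ \cite{ito} starts from the same surface. We prove Theorem
\ref{disjoint} directly, by intersecting a Seifert surface of $K$ with one of
$K'$. No theorem about the Thurston norm is needed, nor even the loop theorem. The
only facts we quote are the description of surgery by a Dehn twist and two
textbook properties of Seifert matrices.

Several of our tools come from earlier work. Intersection graphs of this kind,
Scharlemann cycles, and the use of a vertex without loops go back to Scharlemann's
papers \cite{sch1,sch2} on planar surfaces; see \cite{gordon} for a survey. Our
count of ascents is a discrete form of Klyachko's car-crash lemma \cite{klyachko},
and is related to a criterion of Hayashi and Motegi \cite{hm} for finding
Scharlemann cycles. The final matrix computation is a shortened version of the one
in \cite{bfkp}. What appears to be new is the proof of Theorem \ref{disjoint}, and
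in particular the comparison of two rankings in Section \ref{sec:ascents}.

\smallskip
In Section \ref{sec:graphs} we put the two Seifert surfaces in a convenient
position. In Section \ref{sec:ascents} we show that one of them meets $L$ in only
two points, and in Section \ref{sec:two} we deduce Theorem \ref{disjoint}. Theorem
\ref{main} follows in Section \ref{sec:matrices}.

We work in the smooth category, and $K$ and $K'$ have genus one throughout. We
freely shrink $D$ to a smaller disc containing $K\cap D$, since this only moves $L$
by an isotopy in the complement of $K$.

\section{Crossing changes and graphs on surfaces}\label{sec:graphs}

In this section we describe the crossing change on the boundary of a handlebody,
and we record how two minimal Seifert surfaces can intersect outside it.

Let $R\subset D$ be a small circle around one point of $K\cap D$, and join $R$ to
the other point by an arc $\gamma\subset D$. Let $W$ be a regular neighborhood of
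$K\cup\gamma\cup R$, let $E$ be its exterior, and put $F=\partial W$. The genus two
surface $F$ contains three disjoint curves: a zero-framed longitude $\alpha$ of
$K$, a meridian $\beta$ of $R$, and a meridian $\delta$ of $\gamma$, which
separates $\alpha$ from $\beta$. After shrinking $D$, we may take $L$ to be the
outermost circle of $D\cap F$. It crosses $\alpha,\delta,\beta,\delta$ in this
cyclic order, and $F$ induces the zero framing on it.

Surgery on a curve in $F$, with coefficient $\pm1$ relative to the surface framing,
amounts to cutting along $F$ and regluing by a Dehn twist along that curve
\cite[Chapter 12]{lickorish}. Let $\tau$ be the twist along $L$ that effects our
crossing change. In the reglued sphere, the curve $K\subset W$ is $K'$, the curve
$L$ is the core of the surgery solid torus, and the roles of $\alpha,\beta,\delta$
on $\partial E$ are played by
\[
\alpha'=\tau(\alpha),\qquad\beta'=\tau(\beta),\qquad\delta'=\tau(\delta).
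\]
The longitude is still zero-framed because $\lk(K,L)=0$. The circle $R$ is still a
meridian of the knot because the subdisc of $D$ that it bounds misses $L$.

\begin{define}
A \emph{$K$-surface} is a connected orientable surface, properly embedded in $E$,
whose boundary consists, up to isotopy, of $\alpha$, $\beta$ and some copies of
$\delta$. The copies of $\delta$ are its \emph{holes}. A \emph{$K'$-surface} is
defined in the same way from $\alpha',\beta',\delta'$.
\end{define}

A $K$-surface with $m$ holes can be capped off in $W$, by an annulus and $m+1$
discs, to give a Seifert surface of the same genus that meets $L$ in $2m+2$ points.
Up to isotopy, every Seifert surface of $K$ arises in this way: shrink the meridian
$R$ until it meets the surface once, and make $\gamma$ transverse to the surface.
The same holds for $K'$.

Choose a genus one $K$-surface $P$ and a genus one $K'$-surface $Q$, each with as
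few holes as possible, say $m$ and $n$. \emph{Until the end of Section
\ref{sec:ascents} we suppose that $m,n\geq1$.} Arrange that $\partial Q=\tau(C)$,
where $C$ consists of copies of $\alpha,\beta,\delta$ disjoint from $\partial P$,
and both $C$ and $\partial P$ cross the twisting annulus minimally, in spanning
arcs. Keeping these boundaries, choose $P$ and $Q$ transverse and with as few closed
curves of intersection as possible. The situation is symmetric, so everything below
also holds with $P$ and $Q$ exchanged.

The arcs of $P\cap Q$ are called \emph{edges}, and their endpoints are called
\emph{ends}. Cutting $P$ along $P\cap Q$ gives the \emph{faces} of $P$. The arcs
into which the ends divide $\partial P$ are the \emph{corners} of these faces.
Cutting along an arc raises the Euler characteristic by one, so if $X\subset P$ is
a union of faces with $e$ edges in its interior, then
\begin{equation}\label{euler}
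X\text{ contains at least }\chi(X)+e\text{ disc faces.}
\end{equation}
An edge is a \emph{loop in $Q$} if its ends lie on the same circle of $\partial Q$.
The loop is \emph{trivial} if, together with an arc of that circle, it cuts off a
planar subsurface of $Q$ whose other boundary circles are all holes. We say that it
\emph{encloses} these holes.

Give $\alpha'$ the \emph{label} $0$, give the holes $\delta'_1,\dots,\delta'_n$ of
$Q$ the labels $1,\dots,n$ in order, and give $\beta'$ the label $n+1$. Each end
takes the label of the circle on which it lies. These circles cut $F$ into
\emph{pieces} $F_0,\dots,F_n$, where $F_k$ lies between the labels $k$ and $k+1$.
The pieces $F_0$ and $F_n$ are pairs of pants, and the others are annuli.

\begin{lemma}\label{word}
The labels along $\alpha$, and along $\beta$, spell the cyclic word
\[
0,\,1,\,\dots,\,n,\,n+1,\,n,\,\dots,\,1 .
\]
The labels along each hole of $P$ spell this word twice.
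\end{lemma}

\begin{proof}
The curves of $C$ meet $L$ in the order of this word. After the twist, an arc of
$\partial P$ crossing the twisting annulus reads the whole word once, starting from
the gap in which it meets $L$. It reads forwards or backwards according to the
direction in which it crosses. Now $\alpha$ and $\beta$ cross once. A hole of $P$
lies between two consecutive curves of $C$, so it crosses twice, in opposite
directions and in mirror-image gaps. As the word is symmetric, the two readings
agree.
\end{proof}

In particular, every corner of $P$ joins two different circles of $\partial Q$.
The next lemma contains all that we need from the minimality of the surfaces.

\begin{lemma}\label{faces}
\begin{enumerate}
\item[(a)] Let $\Phi$ be a disc face of $P$ with at least one corner. Suppose that
all its corners lie in one piece $F_k$, and that it meets $Q$ from the same side
along all its edges. Then some edge of $\Phi$ is a trivial loop in $Q$ that
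encloses no circle of $\partial F_k$.
\item[(b)] Every disc face of $P$ or $Q$ has at least two corners.
\item[(c)] Every trivial loop in $P$ or $Q$ encloses a hole.
\end{enumerate}
\end{lemma}

\begin{proof}
Note first that if we compress a $K'$-surface, then the component containing
$\alpha'$ is again a $K'$-surface. Indeed, it caps off to a Seifert surface of
$K'$, which must meet the meridian $R$, so it contains $\beta'$. Its genus is
positive because $K'$ is knotted.

(a) Exactly two boundary circles of $F_k$ meet $Q$ from the given side, and the
corners of $\Phi$ run between them. Attach $F_k$ to $Q$ along these two circles and
push it into $E$. If $F_k$ is a pair of pants, we first trim a collar from its
third circle, which becomes the new copy of $\alpha'$ or $\beta'$. The result is a
genus two $K'$-surface $Q^+$ with fewer than $n$ holes, and $\Phi$ meets it exactly
in $\partial\Phi$.

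Compress $Q^+$ along $\Phi$. By the minimality of $n$, the resulting $K'$-surface
still has genus two. Hence $\partial\Phi$ cuts off from $Q^+$ a planar surface $G$
whose other boundary circles are holes. The surface $G$ meets $F_k$ in rectangles,
each lying between two corners of $\Phi$. These rectangles cut $G$ into subsurfaces
of $Q$. An outermost one is bounded by one edge of $\Phi$, one arc of $\partial Q$
and some holes of $Q^+$. This edge is the required loop.

(b) By symmetry we need only consider faces of $P$. A disc face with one corner
would satisfy the hypotheses of (a), but its only edge is not a loop in $Q$. If a
disc face had no corners, compressing $Q$ along it would give a genus one
$K'$-surface with either fewer holes, or the same boundary and fewer closed curves
of intersection with $P$.

(c) Otherwise the loop cuts off a disc. An innermost closed curve or an outermost
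edge in this disc gives a disc face with at most one corner.
\end{proof}

\section{Counting ascents}\label{sec:ascents}

In this section we show that the assumption $m,n\geq1$ is untenable. This will
prove the following.

\begin{prop}\label{twopoints}
At least one of $K$ and $K'$ has a genus one Seifert surface that meets $L$
transversely in two points.
\end{prop}

Orient $P$, and hence $\partial P$. By Lemma \ref{word} we can give each end a
\emph{phase} in $\ZZ/(2n+2)$ so that an end with label $k$ has phase $\pm k$, and
the phase increases by one from each end to the next along $\partial P$. Each phase
occurs once on $\alpha$, once on $\beta$, and twice on each hole of $P$. The corner
running from phase $t$ to phase $t+1$ is given the phase $t+\hf$. Thus the corners
in $F_k$ have phases $\pm(k+\hf)$.

At the two ends of an edge, $\partial P$ crosses $Q$ in opposite directions. At two
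ends with the same phase and with label $k\in\{1,\dots,n\}$, it crosses $\delta'_k$
in the same direction. Therefore, if both ends of an edge have the same phase, that
phase is $0$ or $n+1$. We call such an edge \emph{extreme}.

Walking around the oriented boundary of a face of $P$, we pass from each corner to
the next by a \emph{step} along an edge. An edge whose ends have phases $s$ and $t$
carries two steps, one on each side of $Q$:
\[
s-\hf\ \longrightarrow\ t+\hf\qquad\text{and}\qquad
t-\hf\ \longrightarrow\ s+\hf .
\]
A \emph{ranking} is an injective real function on the set of corner phases. An
\emph{ascent} is a step that strictly increases the rank.

\begin{lemma}\label{ascent}
For any ranking, every disc face of $P$ has an ascent.
\end{lemma}

\begin{proof}
Otherwise all corners of the face have the same phase, so the face is a Scharlemann
cycle. Its corners lie in one piece $F_k$, and each of its edges has one end
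labeled $k$ and the other labeled $k+1$. One of these two labels belongs to a hole,
which $F_k$ meets from one side only. Hence Lemma \ref{faces}(a) applies. But none
of the edges is a loop in $Q$.
\end{proof}

We use two rankings, which treat the extreme edges in opposite ways. The first,
$\rho$, assigns to a corner phase its representative in the interval $(1,2n+3)$.

\begin{lemma}\label{rankings}
\begin{enumerate}
\item[(a)] For $\rho$, an edge with an end of phase $1$ carries no ascent, an
extreme edge carries two, and any other edge carries one.
\item[(b)] Suppose that no loop in $Q$ is based at the hole $\delta'_j$. Then there
is a ranking $\sigma$ for which an extreme edge carries no ascent and any other
edge carries at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The corners before and after an end of phase $1$ have the largest and the
smallest rank respectively, so neither step along its edge ascends. If the phases
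of the ends are $s,t\in\{2,\dots,2n+2\}$, then the two steps ascend when $s\leq t$
and when $t\leq s$ respectively.

(b) Represent corner phases by numbers $t$ with $|t|<n+1$, and put
\[
\sigma(t)=
\begin{cases}
|t|-\frac14\sgn t&\text{if }|t|<j,\\[2pt]
|t|+\frac14\sgn t&\text{if }|t|>j.
\end{cases}
\]
The steps along extreme edges are $-\hf\to\hf$ and $n+\hf\to-(n+\hf)$, and both
descend.

Next consider an edge with both ends labeled $k$, where $1\leq k\leq n$. Then
$k\neq j$, and the phases of the ends are $k$ and $-k$. The steps are
$k-\hf\to-(k-\hf)$ and $-(k+\hf)\to k+\hf$. Since $k-\hf$ and $k+\hf$ lie on the
same side of $j$, exactly one of them ascends.

Finally, consider an edge with labels $k<l$. The step from its end labeled $l$ to
its end labeled $k$ starts in a piece of index at least $l-1$, and finishes in a
piece of index at most $k$. So it descends, unless $l=k+1$ and both corners lie in
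$F_k$. In that case both corners have phase $k+\hf$. This step is therefore never
an ascent.
\end{proof}

\begin{lemma}\label{loops}
Both $P$ and $Q$ contain trivial loops.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $Q$. We use the ranking $\rho$. Call a step along
an extreme edge with label $0$ \emph{exempt} if it lies on the side of $Q$ from
which $F_0$ meets $\delta'_1$. For the label $n+1$, make the same definition using
$F_n$ and $\delta'_n$. Each extreme edge carries exactly one exempt step.

Let $e$ be the total number of edges. There are $2m+2$ ends of phase $1$, and they
lie on distinct edges. By Lemma \ref{rankings}(a), the number of non-exempt ascents
is $e-(2m+2)$. On the other hand $\chi(P)=-(m+2)$, so by \eqref{euler} there are at
least $e-(m+2)$ disc faces. As $m\geq1$, some disc face $\Phi$ has only exempt
ascents.

An exempt step raises the rank from $t-\hf$ to $t+\hf$, where $t$ is $n+1$ or
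$2n+2$. These two integers are not consecutive. Every integer between the smallest
and largest ranks on $\Phi$ must be crossed by an ascent, so there is just one such
integer. Hence the corners of $\Phi$ all lie in $F_0$ or all lie in $F_n$; say
$F_0$, the other case being the same. Each edge of $\Phi$ either has an end on
$\delta'_1$ or is extreme. In the second case its step is an ascent, and so is
exempt. In both cases $\Phi$ meets $Q$ from the side on which $F_0$ meets
$\delta'_1$. Lemma \ref{faces}(a) now gives a trivial loop in $Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twopoints}]
We must show that $m=0$ or $n=0$; suppose not. By Lemma \ref{loops} we can take an
innermost trivial loop in $Q$. By Lemma \ref{faces}(c) it encloses a hole
$\delta'_j$. A loop based at $\delta'_j$ would be a trivial loop lying further in,
so there is none. Thus the ranking $\sigma$ is available.

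Now take a trivial loop $\lambda$ in $P$. Together with an arc
$\kappa\subset\partial P$, it cuts off a planar surface $X$ with, say, $v$ holes.
Let $e$ be the number of edges in $X$ other than $\lambda$, and let $h$ of them be
extreme. The faces in $X$ use both steps along each of these $e$ edges, and one
step along $\lambda$. By \eqref{euler} and Lemma \ref{ascent}, for any ranking at
least $e+1-v$ of these steps are ascents.

Consider $\rho$. The holes of $X$ contain $2v$ ends of phase $1$. The step along
$\lambda$ leads from the last corner of $\kappa$ back to the first. It can ascend
only if $\rho$ drops somewhere along $\kappa$, that is, only if the interior of
$\kappa$ contains a further end of phase $1$. So Lemma \ref{rankings}(a) gives
\[
e+1-v\ \leq\ e+h-2v,\qquad\text{that is,}\qquad h\geq v+1 .
\]
For $\sigma$, allowing one ascent along $\lambda$, Lemma \ref{rankings}(b) gives
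\[
e+1-v\ \leq\ e-h+1,\qquad\text{that is,}\qquad h\leq v .
\]
This is a contradiction.
\end{proof}

\section{Surfaces meeting the crossing circle twice}\label{sec:two}

In this section we dispose of the last two intersection points by adding the two
Seifert surfaces together.

Let $M$ be the exterior of $K\cup L$, and let $T\subset\partial M$ be the torus
around $L$. The exteriors of $K$ and $K'$ are fillings of $T$ along two slopes that
meet once. In both fillings the core has linking number zero with the knot. A
Seifert surface for either knot that lies in $M$ is also one for the other, so
Theorem \ref{disjoint} is symmetric in $K$ and $K'$.

\begin{proof}[Proof of Theorem \ref{disjoint}]
Suppose that $M$ contains no genus one Seifert surface. From now on $P$ and $Q$
denote the intersections with $M$ of genus one Seifert surfaces of $K$ and $K'$,
and their \emph{holes} are their boundary circles on $T$. Choose both surfaces with
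as few holes as possible. By Proposition \ref{twopoints} and symmetry, we may
assume that $P$ has two holes. Let $Q$ have $q$ holes; then $q$ is even and
positive.

Arrange that the longitudes in $\partial P$ and $\partial Q$ are disjoint, that
each hole of $P$ meets each hole of $Q$ once, and that $P\cap Q$ has as few closed
curves as possible. Lemma \ref{faces} holds here with the same proof. The pieces
are now the annuli into which the holes of one surface cut $T$, and there is no
curve $\beta$ to keep track of.

We claim that $Q$ has no disc faces. The two holes of $P$ are oppositely oriented.
Hence one of the two annuli between them meets $P$ only from the positive side, and
the other only from the negative side. The side does not change along an edge. So a
disc face of $Q$ would have all its corners in one annulus and would meet $P$ from
one side. By Lemma \ref{faces}(a) and (b), $P$ would contain a trivial loop
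enclosing neither hole, contrary to Lemma \ref{faces}(c).

Orient $P$ and $Q$ by the orientation of the knot, and form their oriented
cut-and-paste sum. Consider one of the $q$ annuli between consecutive holes of $Q$.
It is crossed by two oppositely directed arcs of $\partial P$. In the sum, these
join up with two arcs of $\partial Q$ to form one boundary curve. This curve is
inessential in $T$ if the two holes are oppositely oriented, and is parallel to the
holes otherwise. The first case occurs at least once, because the linking number is
zero.

Cap off these $q$ curves in the exterior of $K'$, using discs near $T$ for the
inessential curves and meridian discs for the others. We obtain an embedded
oriented surface $\Sigma$ which meets $L$ in fewer than $q$ points. Its boundary
consists of two coherently oriented longitudes, and
\[
\chi(\Sigma)=\chi(P)+\chi(Q)+q=-3-(1+q)+q=-4 .
\]

Every component of $\Sigma$ has $\chi\leq0$. To see this, suppose that a component
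contains $c$ caps. Each cap is bordered by two corners of $P$ and two corners of
$Q$. The faces in the component are therefore glued along $2c$ arcs, and its Euler
characteristic is
\[
\sum\chi(\text{face})-2c+c .
\]
The disc faces all come from $P$, and by Lemma \ref{faces}(b) each uses at least
two of the $2c$ corners of $P$. So $\sum\chi(\text{face})\leq c$, as required.

A connected oriented surface represents a primitive or zero homology class, so the
two longitudes lie in different components of $\Sigma$. One of these has
$\chi\geq-2$. It is a Seifert surface for $K'$ of genus at most one, hence of genus
one, and it meets $L$ in fewer than $q$ points. This contradicts the choice of $Q$.
\end{proof}

\section{Obstructions from Seifert matrices}\label{sec:matrices}

In this section we deduce Theorem \ref{main}. Recall that if $V$ is a Seifert
matrix for $K$, then $\Delta_K(t)\doteq\det(V-tV^T)$, and $V+V^T$ is a presentation
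matrix for $H_1(Y_K;\ZZ)$ \cite[Chapters 6 and 9]{lickorish}. The knot is
\emph{algebraically slice} if its Seifert form vanishes on a summand of half rank.

\begin{proof}[Proof of Theorem \ref{main}]
Let $D$ be the disc of a cosmetic crossing. By Theorem \ref{disjoint}, $K$ has a
genus one Seifert surface $S$ that misses $\partial D$. In general position,
$S\cap D$ consists of one arc $\omega$ and some circles. Shrink $D$ to a
neighborhood of $\omega$, so that $S\cap D=\omega$.

If $\omega$ separated $S$, it would cut off a disc. Thickening this disc would give
a ball whose boundary contains $D$ and meets $K$ only in $D$. The rest of that
sphere would show that the crossing is nugatory. So $\omega$ is non-separating, and
$H_1(S)$ has a basis of curves $x,y$ such that $x$ crosses $\omega$ once and $y$
misses it. The crossing change puts a full twist into $S$ along $\omega$. Thus $K$
and $K'$ have Seifert matrices
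\[
V=\begin{pmatrix}a&b\\c&d\end{pmatrix}\qquad\text{and}\qquad
V'=\begin{pmatrix}a\pm1&b\\c&d\end{pmatrix},\qquad |b-c|=1 .
\]
The matrices $V+V^T$ and $V'+V'^T$ present the same group $H=H_1(Y_K;\ZZ)$.

(1) Their determinants $4ad-(b+c)^2$ and $4(a\pm1)d-(b+c)^2$ are both congruent to
$3$ modulo $4$. In particular $H$ is finite of odd order. Both determinants have
absolute value $|H|$, so they are equal, and $d=0$. The Seifert form therefore
vanishes on the summand generated by $y$, and
$\Delta_K(t)\doteq(b-ct)(b-ct^{-1})$.

(2) If $H$ were not cyclic, it would map onto $(\ZZ/p)^2$ for some odd prime $p$.
Both $2\times2$ presentation matrices would then vanish modulo $p$. This is
impossible, since their top left entries differ by $2$.
\end{proof}

\begin{remark}
The isotopy between $K$ and $K'$ was used only to know that $K'$ has genus one and
that $H_1(Y_{K'};\ZZ)\cong H_1(Y_K;\ZZ)$. The conclusions of Theorem \ref{main}
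therefore hold for any non-nugatory crossing change with these two properties. Our
proof of Theorem \ref{disjoint} does not recover Gabai's result in higher genus,
where the Euler characteristic counts in Lemma \ref{loops} and Section
\ref{sec:two} are too weak.
\end{remark}

\end{document}
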